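# The spectrum of a composition operator without univalence or boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum and essential spectrum of $C_\varphi$ on the Hardy and standard weighted Bergman spaces for every non-automorphic self-map $\varphi$ of the disc that has an interior fixed point, is hyperbolic, or is parabolic of positive hyperbolic step. In each case the essential spectrum is a closed disc. In the remaining case, parabolic maps of zero step, we give conditions on the Herglotz measure under which the spectrum on $H^2$ is the closed unit disc.

## 1. Introduction

Let $\varphi$ be a holomorphic self-map of the unit disc $\mathbb D$ that is not an automorphism. Write $\varphi_n$ for its iterates and $\tau$ for its Denjoy–Wolff point. If $|\tau|=1$, then $\varphi$ is *hyperbolic* when $\varphi'(\tau)<1$ and *parabolic* when $\varphi'(\tau)=1$. A parabolic map has *zero step* if the hyperbolic distance from $\varphi_n(0)$ to $\varphi_{n+1}(0)$ tends to $0$, and *positive step* otherwise.

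We consider the long-standing problem of finding the spectrum $\operatorname{Sp}$ and the essential (Fredholm) spectrum $\operatorname{Sp}_e$ of $C_\varphi u=u\circ\varphi$. Let $r_e$ denote the essential spectral radius.

### Previous results

The following results concern $H^2$ unless stated otherwise. Inner symbols were treated by Nordgren [14] and Cowen [5], and power-compact operators by Caughran and Schwartz [3].

*Interior fixed point.* The formula
$$\operatorname{Sp}(C_\varphi)=\{|\lambda|\le r_e\}\cup\{\varphi'(\tau)^k:k\ge0\}$$
was proved by Kamowitz [11] for $\varphi$ analytic on the closed disc, and by Cowen and MacCluer [6] for univalent $\varphi$. See [12] for univalent symbols on Bergman spaces. For arbitrary symbols, the best result I know is that of Gallardo-Gutiérrez and Matache [8], in which the disc is replaced by some connected set containing $0$.

*Boundary Denjoy–Wolff point.* Cowen [5] proved that the spectral radius is $\varphi'(\tau)^{-1/2}$. He found an annulus of eigenvalues in the hyperbolic case and a circle of eigenvalues in the positive-step case. For hyperbolic maps analytic on the closed disc, the spectrum is a disc [11, 5, 10].

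Further special classes are treated in [1, 2, 13]. Gao and Zhou [9] recently found the spectra of generators of hyperbolic composition semigroups on Bergman spaces, under a boundary analyticity hypothesis.

Bourdon [1] singled out two open questions.

- **Q1.** For hyperbolic or parabolic $\varphi$, do the spectrum and essential spectrum always coincide?
- **Q2.** In the theorems of Kamowitz and Cowen–MacCluer, does the whole disc lie in the essential spectrum?

### New results

Let $X$ be the Hardy space $H^p$ or the Bergman space $A^p_\alpha$, where $1\le p<\infty$ and $\alpha>-1$. Put $\gamma=1/p$ or $\gamma=(\alpha+2)/p$, respectively.

**Theorem A.** *If $\varphi$ is not an automorphism and fixes $\tau\in\mathbb D$, then on $X$*
$$\operatorname{Sp}_e(C_\varphi)=\{|\lambda|\le r_e\},\qquad \operatorname{Sp}(C_\varphi)=\{|\lambda|\le r_e\}\cup\{\varphi'(\tau)^k:k\ge0\}.$$

**Theorem B.** *If $\varphi$ is not an automorphism and is hyperbolic or parabolic of positive step, then on $X$*
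$$\operatorname{Sp}(C_\varphi)=\operatorname{Sp}_e(C_\varphi)=\{|\lambda|\le\varphi'(\tau)^{-\gamma}\}.$$

These theorems answer Q2, without either of its hypotheses on $\varphi$, and answer Q1 for hyperbolic and positive-step maps.

A parabolic map is conjugate to a self-map $f(z)=z+q(z)$ of the upper half-plane $\mathbb H$, where
$$q(z)=\beta+\int_{\mathbb R}\frac{1+tz}{t-z}\,d\mu(t).$$
Here $\beta\in\mathbb R$ and $\mu$ is a finite positive measure, which is zero exactly for automorphisms.

**Theorem C.** *Let $\varphi$ be parabolic, of either step, with $\mu\ne0$. Suppose that $q$ has a real angular limit $b$ at infinity, and that $b\ne0$ or $\int t^2\,d\mu<\infty$. Then the spectrum of $C_\varphi$ on $H^2$ is $\overline{\mathbb D}$.*

If $\int|t|\,d\mu<\infty$, the limit exists and equals $\beta-\int t\,d\mu$ [4, Lemma 3.3]. Theorem C covers many maps outside Theorem B. For example, if $\int|t|\,d\mu<\infty$, $b>0$ and $\int_0^\infty t^2\,d\mu=\infty$, the step is zero [4, Theorem 1.4].

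Some hypothesis is necessary for zero step: $f(z)=z+i$ gives the spectrum $[0,1]$, and other shapes occur [5, 2]. The general zero-step case is not settled here.

### Related methods

Contreras, Cruz-Zamorano and Rodríguez-Piazza [4] decide the hyperbolic step by summing the Herglotz kernel along an orbit. Their central estimate is that $\sum_n((t-x_n)^2+y^2)^{-1}$ is bounded uniformly in $t$ when the increments of $x_n$ are bounded below. In their §5.1 they also apply the Schwarz–Pick lemma to an Abel function with values in $\mathbb H$.

For Theorem B we use a similar sum and a similar Schwarz–Pick argument to build uniformly bounded multipliers that isolate the whole tree of preimages of a point. For Theorem C we use their relative height increment $\operatorname{Im}q(z)/\operatorname{Im}z$ to control $q'$. Theorem A is proved by summing along an orbit and isolating its preimage tree. There the orbit estimates go back to [11, 6], and the use of counting functions to Shapiro [18].

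### Notation and standard facts

Write $T=C_\varphi$ and $b_w(z)=(w-z)/(1-\bar wz)$. With $M_p(u,r)$ the usual integral mean,
$$\|u\|^p=\int M_p(u,r)^p\,d\omega(r),$$
where $\omega=\delta_1$ for $H^p$ and $d\omega=2(\alpha+1)(1-r^2)^\alpha r\,dr$ for $A^p_\alpha$. Point evaluations are locally uniformly bounded, and $\|\psi u\|\le\|\psi\|_\infty\|u\|$. We also use the standard estimates (see [7])
$$\|C_\psi\|\le\Big(\frac{1+|\psi(0)|}{1-|\psi(0)|}\Big)^\gamma,\qquad \|(1-\bar wz)^{-M}\|\le C_M(1-|w|)^{\gamma-M}\quad(M>\gamma).\tag{1}$$

## 2. Proof of Theorem A

Conjugating by an automorphism, we may assume $\tau=0$. Then $r_e\le\|T\|=1$. Let $X_m$ be the subspace of functions vanishing to order at least $m$ at $0$. It is $T$-invariant and has finite codimension.

### Counting functions

For a self-map $\psi$ with $\psi(0)=0$, and $w\neq0$, put
$$N_\psi(r,w)=\sum_{\psi(z)=w}\log^+\frac r{|z|},\qquad N_\psi(w)=\int N_\psi(r,w)\,d\omega(r),$$
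counting multiplicities. We need three classical facts (see [18, 7]).

1. By Jensen's formula, $N_\psi(r,\cdot)$ is subharmonic off $0$ for $r<1$. Hence $N_\psi$ satisfies the sub-mean inequality on the boundary of every closed disc in $\mathbb D\setminus\{0\}$.
2. Littlewood's inequality gives $N_\psi(r,w)\le\log^+(r/|w|)$. Thus $N_\psi\le N_{\rm id}$, and $N_{\rm id}(w)\asymp(1-|w|)^{p\gamma}$ as $|w|\to1$.
3. Let $u(0)=0$ and $d\nu_u=\frac{p^2}{2\pi}|u|^{p-2}|u'|^2\,dA$. The Hardy–Stein identity and a change of variables give $M_p(u\circ\psi,r)^p=\int N_\psi(r,\cdot)\,d\nu_u$. Hence $\|u\circ\psi\|^p=\int N_\psi\,d\nu_u$.

Set
$$L_n=\limsup_{|w|\to1}\frac{N_{\varphi_n}(w)}{(1-|w|)^{p\gamma}}.$$
The first lemma is a form of Shapiro's essential norm estimate.

**Lemma 1.** *We have $r_e^{np}\le CL_n$, with $C$ independent of $n$.*

*Proof.* Since $X_m$ is invariant and of finite codimension, $r_e^n\le\|T^n|_{X_m}\|$. Let $0<\rho<\rho'<1$, and let $u\in X_m$ have norm $1$. Splitting the integral in fact 3 at $|w|=\rho$ gives
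$$\|T^nu\|^p\le C_{\rho,\rho'}M_p(u,\rho')^p+\sup_{|w|>\rho}\frac{N_{\varphi_n}(w)}{N_{\rm id}(w)}.$$
By the Schwarz lemma, the first term tends to $0$ uniformly in $u$ as $m\to\infty$. Now let $\rho\to1$. ∎

**Lemma 2.** *Let $1/2\le|w|<1$, $u\in X$ and $A\in\mathbb C$. If $(u-A)/(\psi-w)$ is holomorphic in $\mathbb D$, then $|A|^pN_\psi(w)\le C_p\|u\|^p$.*

*Proof.* Fix $r<1$ with $N=N_\psi(r,w)>0$. Let $I$ be the finite Blaschke product with zeros $z/r$, where $|z|<r$ and $\psi(z)=w$. Put $c=I(0)$ and $t=1-|c|^2=1-e^{-2N}$. Since $N\le\log2$, we have $t\ge N$.

Write $u(r\zeta)=A+I(\zeta)v(\zeta)$, with $v$ holomorphic on $\overline{\mathbb D}$. Integrating over the unit circle with normalized measure,
$$\int u(r\zeta)\big(1-c\overline{I(\zeta)}\big)=At.$$
The function $I$ carries this measure to harmonic measure at $c$. So for $p>1$, with conjugate exponent $p'$,
$$\int|1-\bar cI|^{p'}=t\int|1-\bar c\zeta|^{p'-2}\le C_pt,$$
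because $p'-2>-1$. For $p=1$, use $|1-\bar cI|\le2$ instead. Hölder's inequality gives
$$|A|^pN_\psi(r,w)\le|A|^pt\le C_pM_p(u,r)^p.$$
Integrate against $\omega$, or let $r\to1$ in the Hardy case. ∎

### The main estimate

**Proposition 3.** *If $0<|\lambda|<1$ and $T-\lambda$ is Fredholm, then $L_n\le C|\lambda|^{np}$, with $C$ independent of $n$.*

*Proof.* **Step 1: the inverse on $X_m$.** Let $s=|\varphi'(0)|<1$. The Schwarz–Pick lemma gives $|\varphi(z)|\le|z|(|z|+s)/(1+s|z|)$. With $a=\sqrt{3/(2+s)}>1$ and $\theta=(1+2s)/(2+s)<1$, it follows that
$$1-|\varphi(z)|\ge a^2(1-|z|)\quad(|z|\ge\tfrac12),\qquad|\varphi(z)|\le\theta|z|\quad(|z|\le\tfrac12).\tag{2}$$
Fix $m\ge1$ with $\theta^m\le|\lambda|/2$. If $g=(T-\lambda)u$, then
$$u=\lambda^{-n}u\circ\varphi_n-\sum_{k=0}^{n-1}\lambda^{-k-1}g\circ\varphi_k.\tag{3}$$
For $u\in X_m$, the first term on the right tends to $0$ pointwise, so
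$$\lambda u(z)=-\sum_{k\ge0}\lambda^{-k}g(\varphi_k(z)).\tag{4}$$
Thus $T-\lambda$ is injective on $X_m$. It is also Fredholm there. It is therefore bounded below on $X_m$, and its range $Y$ has some finite codimension $\ell$ in $X_m$.

**Step 2: a cluster of points.** Put $\eta=(a-1)/(a+1)$. Fix $n$, and take $w$ with $d=1-|w|$ so small that $a^n(1+\eta)d\le1/2$. By the sub-mean inequality there are points $w_0,\dots,w_\ell$ with
$$|w_j-w|=\frac{j\eta d}{\ell+1},\qquad N_{\varphi_n}(w_j)\ge N_{\varphi_n}(w).$$
The numbers $d_j=1-|w_j|$ lie in $[(1-\eta)d,(1+\eta)d]$, so $d_i\le ad_j$ for all $i,j$. Since $|1-\bar w_iw_j|\le6d$,
$$|b_{w_i}(w_j)|\ge\frac{\eta}{6(\ell+1)}\qquad(i\ne j).\tag{5}$$
Let $k_j\ge1$ be the first $k$ with $|\varphi_k(w_j)|<1/2$. By (2),
$$1-|\varphi_k(w_j)|\ge a^kd_i\tag{6}$$
for all $i,j$ and $1\le k\le k_j$. By the choice of $d$, (6) also holds for all $1\le k\le n$.

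**Step 3: test functions.** For an integer $M>\gamma$, define
$$B=\prod_{i=0}^{\ell}\prod_{k=1}^nb_{w_i}\circ\varphi_k,\qquad K_j(z)=\frac{2d_j}{1+d_j-z\bar w_j/|w_j|},\qquad g_j=z^mBK_j^M\prod_{i\ne j}b_{w_i}.$$
Then $g_j\in X_m$ and $g_j(w_i)=0$ for $i\ne j$. By (1), $\|g_j\|\le C_Md^\gamma$.

The inequality $|b_\zeta(z)|\ge(|\zeta|-|z|)/(1-|\zeta||z|)$ and (6) give
$$|b_{w_i}(\varphi_k(w_j))|\ge\frac{a^k-1}{a^k+1}\qquad(1\le k\le n).$$
The infinite product of the right-hand sides is positive. Together with (5) and $K_j(w_j)=1$, this shows that
$$|g_j(w_j)|\ge\delta,$$
where $\delta>0$ is independent of $n$, $w$ and $M$.

Next, $|K_i(z)|\le2d_i/(d_i+1-|z|)$. By (6), (2) and the choice of $m$,
$$|g_i(\varphi_k(w_j))|\le\begin{cases}\big(2/(1+a^k)\big)^M,&1\le k\le k_j,\\[2pt] (|\lambda|/2)^{k-k_j}\big(2/(1+a^{k_j})\big)^M,&k>k_j.\end{cases}$$
Consequently
$$\sum_{k\ge1}|\lambda|^{-k}|g_i(\varphi_k(w_j))|\le\varepsilon_M:=2\sum_{k\ge1}|\lambda|^{-k}\Big(\frac2{1+a^k}\Big)^M.$$
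By dominated convergence, $\varepsilon_M\to0$. Fix $M$ with $(\ell+1)\varepsilon_M\le\delta/2$. This choice does not depend on $n$ or $w$.

**Step 4: conclusion.** Since $Y$ has codimension $\ell$, it contains a combination $g=\sum c_ig_i$ with $\max|c_i|=1$. Choose $j$ with $|c_j|=1$, and write $g=(T-\lambda)u$ with $u\in X_m$. Steps 1 and 3 give
$$\|u\|\le Cd^\gamma,\qquad|u(w_j)|\ge|\lambda u(w_j)|\ge\delta/2.$$
For $0\le k<n$, the function $g$ has the factor $b_{w_j}\circ\varphi_{n-k}$. Hence $g\circ\varphi_k$ has the factor $b_{w_j}\circ\varphi_n$. By (3), $u-\lambda^{-n}u(w_j)$ is therefore divisible by $\varphi_n-w_j$. Lemma 2 now gives
$$N_{\varphi_n}(w)\le N_{\varphi_n}(w_j)\le C|\lambda|^{np}d^{p\gamma},$$
with $C$ independent of $n$ and $w$. ∎

*Proof of Theorem A.* If $0<|\lambda|<1$ and $T-\lambda$ is Fredholm, Lemma 1 and Proposition 3 give $r_e^{np}\le C|\lambda|^{np}$ for all $n$. Thus $r_e\le|\lambda|$. Since the essential spectrum is closed and nonempty, it equals $\{|\lambda|\le r_e\}$.

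For $|\lambda|>r_e$, the operator $T-\lambda$ has index $0$, so a spectral point there is an eigenvalue. Comparing the first nonzero Taylor coefficients in $u\circ\varphi=\lambda u$ gives $\lambda=\varphi'(0)^k$ for some $k\ge0$. Conversely, $T$ acts triangularly on $X/X_{k+1}$, with $\varphi'(0)^k$ on the diagonal. So $T-\varphi'(0)^k$ is not surjective. ∎

## 3. Proof of Theorem B

We use three classical results.

- If $\varphi$ is hyperbolic, there is a holomorphic $V:\mathbb D\to\mathbb H$ with $V\circ\varphi=\kappa V$, where $\kappa=1/\varphi'(\tau)$ (Valiron [19]).
- If $\varphi$ is parabolic of positive step, there is a holomorphic $h:\mathbb D\to\mathbb H$ with $h\circ\varphi=h+1$ or $h\circ\varphi=h-1$ (Pommerenke [15]).
- If $E\in H^\infty$ is nonconstant, then $E-c$ has no singular inner factor for all $c$ outside a set of logarithmic capacity zero (Rudin's extension [17] of Frostman's theorem).

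In the hyperbolic case put $h=\log V/\log\kappa$. If $h\circ\varphi=h-1$, replace $\varphi(z)$ by $\overline{\varphi(\bar z)}$ and $h(z)$ by $-\overline{h(\bar z)}$. This only reflects the spectra in the real axis. So in all cases we may assume
$$h:\mathbb D\to\mathbb H,\qquad h\circ\varphi=h+1.\tag{7}$$

As in [5], multiplication by the bounded nonconstant function $E=e^{2\pi ih}$ commutes with $T$. This multiplication operator has no eigenvectors. Hence *every nonzero eigenspace of $T$ is infinite-dimensional*.

**Proposition 4.** *Let $\varphi$ be a self-map satisfying (7). If $T-\lambda$ is Fredholm for some $0<|\lambda|<1$, then $\varphi$ is an automorphism.*

*Proof.* **Step 1: a substitute for the resolvent.** By the preceding remark, $T-\lambda$ is injective. Its range is closed, has finite codimension, and is invariant under multiplication by $E$. So there is a nonzero polynomial $P$ with $P(E)X\subset(T-\lambda)X$. The operator $Sg=(T-\lambda)^{-1}(P(E)g)$ is bounded and satisfies
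$$(T-\lambda)Sg=S(T-\lambda)g=P(E)g,\qquad S(Eg)=E\,Sg.\tag{8}$$

Call $c$ a *good value* if $P(c)\ne0$, $c$ is not a critical value of $E$, and $E-c$ has no singular inner factor. Call $z\in\mathbb D$ a *good point* if $E(z)$ is a good value. The other values form a set of capacity zero. Thus $E(\mathbb D)$ contains uncountably many good values. Also, every nondegenerate continuum in $\mathbb D$ contains a good point, because its image under $E$ has positive capacity.

**Step 2: locality.** *Let $c$ be good and $\Lambda=E^{-1}(c)$. If $g\in X$ vanishes on $\Lambda$, then so does $Sg$.*

Write $E-c=BO$, where $B$ is a normalized Blaschke product with simple zeros and $O$ is outer. Let $B_k$ be the partial products of $B$. Let $O_k$ be the outer function with boundary modulus $\min(1,k|O|)$ and $O_k(0)>0$.

The functions $\psi_k=O_kB/B_k$ satisfy $\|\psi_k\|_\infty\le1$ and $\psi_k(0)\to1$. Hence $\psi_k\to1$ in $H^2$. By dominated convergence, $\psi_kg\to g$ in $X$ along a subsequence. Moreover,
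$$\psi_kg=(E-c)\,\frac{O_k}{O}\,\frac g{B_k}\in(E-c)X.$$
By (8), $S(\psi_kg)$ vanishes on $\Lambda$. Passing to the limit proves the claim.

**Step 3: cut-off functions.** Consider the entire function
$$\chi(s)=\Big(\frac{e^{2\pi is}-1}{2\pi is}\Big)^2.$$
It equals $1$ at $0$ and vanishes at the other integers. On each half-plane $\operatorname{Im}s\ge-y$, it satisfies $|\chi(s)|\le C_y/(1+|s|^2)$. For $w\in\mathbb H$ put $\chi_w=\chi(h-w)\in H^\infty$. Then $\chi_w\circ\varphi=\chi_{w-1}$, and
$$\sum_{k\in\mathbb Z}|\chi_{w+k}(z)|\le C_w\sum_{k\in\mathbb Z}\frac1{(\operatorname{Re}(h(z)-w)-k)^2+1}\le C_w'\qquad(z\in\mathbb D).\tag{9}$$

Fix a good point $z_0$, and set
$$z_n=\varphi_n(z_0),\quad w=h(z_0),\quad c=E(z_0),\quad\Lambda_k=h^{-1}(w+k).$$
Then $\Lambda=E^{-1}(c)$ is the disjoint union of the sets $\Lambda_k$, $k\in\mathbb Z$, and $\varphi^{-1}(\Lambda_{k+1})=\Lambda_k$. On $\Lambda$, the function $\chi_{w+k}$ is the indicator of $\Lambda_k$.

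For $n\ge0$, the function $F_n=(h-w-n)/(h-\bar w-n)$ maps $\mathbb D$ into $\mathbb D$ and vanishes on $\Lambda_n$. Since $F_n\circ\varphi_n=F_0$, the Schwarz–Pick lemma gives
$$(1-|z_n|^2)|F_n'(z_n)|\ge(1-|z_0|^2)|F_0'(z_0)|=:\delta>0.$$
So a constant multiple $v_n$ of $F_n/b_{z_n}$ satisfies $v_n(z_n)=1$ and $\|v_n\|_\infty\le1/\delta$. Define
$$e_n=v_n\chi_{w+n},\qquad t_n=\sum_{j\ge0}e_n\circ\varphi_j=\sum_{j\ge0}(v_n\circ\varphi_j)\chi_{w+n-j}.$$
By (9), the series converges locally uniformly, and $e_n$ and $t_n$ are bounded in $H^\infty$ uniformly in $n$.

On $\Lambda$, the function $e_n$ is the indicator of $\{z_n\}$. Hence $e_n\circ\varphi_j$ is there the indicator of $\varphi_j^{-1}(z_n)\subset\Lambda_{n-j}$. It follows that
$$t_n-t_n\circ\varphi=e_n,\qquad t_n(z_0)=1,\qquad t_n\circ\varphi=0\ \text{ on }\Lambda_n.\tag{10}$$

**Step 4: a vanishing identity.** For $g\in X$ define
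$$\Gamma g(z)=\big(S(g\chi_{h(z)})\big)(z).$$
The map $w\mapsto\chi_w$ is holomorphic with values in $H^\infty$, by the bound on $\chi$ and Cauchy's estimates. Hence $\Gamma g$ is holomorphic in $\mathbb D$. *We claim that $\Gamma g\equiv0$.*

In the notation of Step 3, let $u=S(g\chi_{w+n})$, so that $u(z_n)=\Gamma g(z_n)$. By (8), $(T-\lambda)u$ vanishes on $\Lambda\setminus\Lambda_n$. In particular, $u(z_n)=\lambda^nu(z_0)$. By (10),
$$(T-\lambda)(t_nu)=(t_n\circ\varphi)\,(T-\lambda)u-\lambda e_nu,$$
and the right side agrees on $\Lambda$ with $-\lambda u(z_n)e_n$. Apply $S$ and evaluate at $z_0$, using Step 2 and (8). This gives
$$P(c)u(z_0)=-\lambda u(z_n)(Se_n)(z_0).$$
Multiplying by $\lambda^n$, we obtain
$$\Gamma g(z_n)\,\big(P(c)+\lambda^{n+1}(Se_n)(z_0)\big)=0.$$
The sequence $(Se_n)(z_0)$ is bounded, $|\lambda|<1$, and $P(c)\ne0$. Hence $\Gamma g(z_n)=0$ for large $n$.

Thus $\Gamma g$ has a zero in $E^{-1}(c)$ for every good $c\in E(\mathbb D)$. It has uncountably many zeros, which proves the claim.

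**Step 5: $\varphi$ is bijective.** Let $z_0$ be any good point, keep the notation of Step 3, and put $u=Se_0$. Since $e_0=e_0\chi_w$ on $\Lambda$, Steps 2 and 4 give $u=\Gamma e_0=0$ on $\Lambda_0$. By (8),
$$u\circ\varphi=P(c)e_0\quad\text{on }\Lambda_0.$$
If $\varphi(\zeta)=\varphi(z_0)$, then $\zeta\in\Lambda_0$ and $e_0(\zeta)=1$, so $\zeta=z_0$. The set of points that share their image with another point is open, by the open mapping theorem. It contains no good point, so it is empty. Thus $\varphi$ is univalent.

If $z_0\notin\varphi(\mathbb D)$, then $Te_0$ vanishes on $\Lambda$. Step 2 and (8) would then give
$$P(c)=\big(S(T-\lambda)e_0\big)(z_0)=-\lambda u(z_0)=0,$$
which is false. So $\varphi(\mathbb D)$ contains every good point.

Finally, $\varphi(\mathbb D)$ is simply connected, so its complement in the Riemann sphere is a continuum. If this continuum met $\mathbb D$, it would contain a nondegenerate continuum lying in $\mathbb D$, and hence a good point. Therefore $\varphi(\mathbb D)=\mathbb D$. ∎

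*Proof of Theorem B.* Proposition 4 gives $\overline{\mathbb D}\subset\operatorname{Sp}_e(T)$.

By (1) and the reproducing kernel bound $\|C_\psi\|_{H^2}\ge(1-|\psi(0)|^2)^{-1/2}$, we have $\|C_{\varphi_n}\|_X\le4^\gamma\|C_{\varphi_n}\|_{H^2}^{2\gamma}$. The spectral radius on $H^2$ is $\varphi'(\tau)^{-1/2}$ [5, Theorem 2.1], so on $X$ it is at most $\varphi'(\tau)^{-\gamma}$. This settles the parabolic case.

In the hyperbolic case we add Cowen's eigenfunctions. For $|\operatorname{Re}s|<\gamma$, the function $(i(1+z)/(1-z))^s$ belongs to $X$. So does $V^s$, by subordination, and $TV^s=\kappa^sV^s$. Since nonzero eigenspaces are infinite-dimensional, the annulus $\kappa^{-\gamma}<|\lambda|<\kappa^\gamma$ lies in $\operatorname{Sp}_e(T)$. Its closure and $\overline{\mathbb D}$ together fill the required disc. ∎

## 4. Proof of Theorem C

By the Cayley transform, $C_\varphi$ is unitarily equivalent to the operator on $H^2(\mathbb H)$ given by
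$$Tu(z)=W(z)\,u(z+q(z)),\qquad W(z)=1+\frac{q(z)}{z+i}.$$
The Herglotz representation gives
$$|q'(z)|\le\int\frac{1+t^2}{|t-z|^2}\,d\mu(t)=\frac{\operatorname{Im}q(z)}{\operatorname{Im}z}.\tag{11}$$
The spectral radius of $T$ is $1$. So it suffices to obtain a contradiction from the assumption that $R=(T-\lambda)^{-1}$ exists for some $0<|\lambda|<1$.

Write $u(z)=\int_0^\infty\hat u(t)e^{itz}\,dt$, and put $H_\xi=e^{i\xi z}H^2(\mathbb H)$ for $\xi\ge0$. We use the standard mean-type formula [16, Chapter 6]: for $u\ne0$, the largest $\xi$ with $u\in H_\xi$ is $-\limsup_{y\to\infty}y^{-1}\log|u(iy)|$.

**Step 1: $RH_\xi\subset H_\xi$.** Let $0\ne g\in H_\xi$ and $u=Rg$. Let $\eta$ be maximal with $u\in H_\eta$, and suppose that $\eta<\xi$. Put $v=e^{-i\eta z}u$, $G=e^{-i\eta z}g$ and $A=We^{i\eta q}$. Then
$$(A(z)-\lambda)v(z)=G(z)-A(z)\big(v(z+q(z))-v(z)\big).\tag{12}$$
Because $b$ is real, $|A|\to1$ nontangentially at infinity. For large $y$, on the disc $|z-iy|\le y/2$ we therefore have
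$$|A|\le2,\quad|A-\lambda|\ge\delta:=\tfrac12(1-|\lambda|),\quad|q|\le L:=|b|+1,\quad|G|\le Ce^{-(\xi-\eta)y/2}.$$
Let $m(r)=\max_{|z-iy|\le r}|v|$ and $D=L+4L/\delta$. If $r+D\le y/2$ and $|z-iy|\le r$, Cauchy's estimate gives
$$|v(z+q(z))-v(z)|\le\frac{L\,m(r+D)}{D-L}.$$
Hence, by (12),
$$m(r)\le\tfrac12m(r+D)+Ce^{-(\xi-\eta)y/2}.$$
Iterate this $\lfloor y/(2D)\rfloor$ times, starting at $r=0$. Since $v$ is bounded on $\operatorname{Im}z\ge1$, we find that $v(iy)$ decays exponentially. This contradicts the maximality of $\eta$.

**Step 2: moving the resolvent into the half-plane.** Let $U_au=u(\cdot+a)$, which multiplies $\hat u$ by $e^{iat}$. Suppose $\hat g$ has compact support. Then $\Phi(a)=U_aRU_{-a}g$ is holomorphic in $\mathbb H$ and continuous up to $\mathbb R$. On $\mathbb R$ its norm is at most $\|R\|\|g\|$.

Given $\varepsilon>0$, split $g$ into finitely many pieces with Fourier supports in the intervals $[j\varepsilon,(j+1)\varepsilon]$. On the $j$-th piece, $U_{-a}$ increases the norm by a factor of at most $e^{(j+1)\varepsilon\operatorname{Im}a}$. By Step 1, $R$ maps the result into $H_{j\varepsilon}$, where $U_a$ has norm $e^{-j\varepsilon\operatorname{Im}a}$.

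Thus $e^{i\varepsilon a}\Phi(a)$ is bounded. By the Phragmén–Lindelöf principle, its norm is at most $\|R\|\|g\|$. Letting $\varepsilon\to0$ gives $\|\Phi(a)\|\le\|R\|\|g\|$ on $\mathbb H$.

Apply this to $e^{i\xi z}g$. By Step 1 the resulting function $\Phi(a)$ has the form $e^{i\xi z}v$ with $v\in H^2(\mathbb H)$. So for every $a\in\mathbb H$ and $\xi\ge0$ there is a $v$ with
$$W(z+a)e^{i\xi q(z+a)}\,v\big(z+q(z+a)\big)-\lambda v(z)=g(z),\qquad\|v\|\le\|R\|\|g\|.\tag{13}$$

**Step 3: choosing $a$ and $\xi$.** *There are points $a_k\to\infty$ nontangentially and numbers $\xi_k\ge0$ with $e^{i\xi_kq(a_k)}\to\lambda$.*

If $b\ne0$, take $a_k=ik$. Then $0<\operatorname{Im}q(a_k)\to0$ and $\operatorname{Re}q(a_k)\to b$. For large $k$, choose $\xi_k$ at bounded distance from $\log(1/|\lambda|)/\operatorname{Im}q(a_k)$ such that $\xi_k\operatorname{Re}q(a_k)\equiv\arg\lambda\pmod{2\pi}$.

If $b=0$, then $\nu=\int(1+t^2)\,d\mu$ is finite and positive, and $zq(z)\to-\nu$ nontangentially [4, Proposition 3.1]. Write $\lambda=e^{i\zeta}$ with $\zeta\in\mathbb H$, and take $a_k=-k/\zeta$ and $\xi_k=k/\nu$.

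**Step 4: the limit equation.** The numbers $r_k=|q(a_k)|$ are positive and bounded. Passing to a subsequence, assume that $q(a_k)/r_k\to s$, where $|s|=1$ and $\operatorname{Im}s\ge0$. For fixed $z\in\mathbb H$ and large $k$, (11) and Harnack's inequality give
$$|q(a_k+r_kz)-q(a_k)|\le2r_k|z|\,\frac{\operatorname{Im}q(a_k)}{\operatorname{Im}a_k}.$$
Since $\xi_k\operatorname{Im}q(a_k)$ is bounded and $\operatorname{Im}a_k\to\infty$, it follows that
$$e^{i\xi_kq(a_k+r_kz)}\to\lambda,\qquad\frac{q(a_k+r_kz)}{r_k}\to s,\qquad W(a_k+r_kz)\to1.$$

Take $g\ne0$ with $\hat g$ supported in $[0,\varepsilon]$, where $\varepsilon\|R\|<1$. Apply (13) with $a_k$, $\xi_k$ and the function $g(\cdot/r_k)$, and rescale the solution to $v_k(z)=v(r_kz)$. Then $\|v_k\|\le\|R\|\|g\|$. A subsequence converges weakly, hence locally uniformly, to a function $v_\infty$ with
$$\lambda\big(v_\infty(z+s)-v_\infty(z)\big)=g(z),\qquad\|v_\infty\|\le\|R\|\|g\|.$$
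Thus $\hat g(t)=\lambda(e^{ist}-1)\hat v_\infty(t)$. Since $|e^{ist}-1|\le t$, we get
$$\|g\|\le\varepsilon\|v_\infty\|\le\varepsilon\|R\|\|g\|<\|g\|.$$
This contradiction proves Theorem C. ∎
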